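\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\SL#1{{S\!L}_{#1}}
\def\defn#1{{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Wild tilings]{\Large The Wildest $\SL{k}$-Tilings of the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bi-infinite arrays whose adjacent $k\times k$ minors equal one, with no condition on smaller minors. We show that the density of nonzero adjacent $(k+1)\times(k+1)$ minors is at most $k(k-1)/(k^2+1)$. For every $k\geq 33$, its maximum in characteristic zero is exactly $(k-2)/(k-1)$. The maximum was previously known for $k=2$. We also extend the duality of Bergeron and Reutenauer from tame tilings to all tilings.
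\end{abstract}

\maketitle

{\setcounter{tocdepth}{1}\parskip=0pt\footnotesize \tableofcontents}
\parskip=8pt

\section{Introduction}

An $\SL{k}$-tiling, in the sense of Bergeron and Reutenauer \cite{BR}, is a $\Z\times\Z$ array in which each adjacent minor of order $k$ is one. Their theory starts from the following result: if no adjacent minor of order $k-1$ vanishes, then all those of order $k+1$ do, and the array has rank $k$. Tilings of rank $k$ are called \defn{tame}, and the others \defn{wild}. It is further shown in \cite{BR} that tame tilings admit an explicit parametrization and a duality. Over the integers, they have since been described by pairs of paths, by Short \cite{short} for $k=2$ and by Peterson and Serhiyenko \cite{PS} in general.

We ask how much of this survives when the nonvanishing hypothesis is dropped. Cuntz \cite{cuntz} has exhibited wild $\SL{3}$-friezes with very irregular behaviour, and Eickhoff \cite{eickhoff} has studied wild integer $\SL{2}$-friezes. The work closest to ours is that of Zabolotskii \cite{zab}. He introduced, for $k=2$, the \defn{wild density} of a tiling, that is, the proportion of nonzero adjacent minors of order $k+1$, and proved that its maximum over an integral domain is $2/5$. We know of no earlier result on this maximum for $k>2$.

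We prove that the wild density never exceeds $k(k-1)/(k^2+1)$, which is Zabolotskii's bound when $k=2$. For large $k$ the answer is given by a different formula: our main result is that in characteristic zero, for every $k\geq 33$, the maximal wild density is exactly
$$\frac{k-2}{k-1}.$$
For $3\leq k\leq 32$ we determine the supremum only to within $2/((k-1)(k^2+1))$. The same methods give a duality formula for arbitrary tilings, which specializes to that of \cite{BR} in the tame case. We apply it to build very wild integer tilings out of Conway--Coxeter friezes.

\section{Definitions}\label{sec_defn}

Throughout, $k\geq 2$ and $\A=(a_{ij})_{i,j\in\Z}$ has entries in a field $\K$. The index $i$ increases downwards and $j$ to the right. As in \cite{BR}, $\A_{ij}^{(r)}$ is the adjacent $r\times r$ submatrix with upper left corner $(i,j)$, and $M_{ij}^{(r)}$ is its determinant. We set $M_{ij}^{(0)}=1$, and $M_{ij}^{(r)}=0$ for $r<0$. The array is an \defn{$\SL{k}$-tiling} if $M_{ij}^{(k)}=1$ for all $i,j$. For such an array, put
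$$d_{ij}:=M_{i+1,j+1}^{(k-1)},\qquad w_{ij}:=M_{ij}^{(k+1)}.$$
The Desnanot--Jacobi identity gives
\begin{equation}\label{dw}
d_{ij}\,w_{ij}=M_{ij}^{(k)}M_{i+1,j+1}^{(k)}-M_{i,j+1}^{(k)}M_{i+1,j}^{(k)}=0.
\end{equation}
Hence each \defn{site} $(i,j)\in\Z\times\Z$ is of exactly one of three kinds. It is a \defn{node} if $d_{ij}\neq0$, it is \defn{wild} if $w_{ij}\neq 0$, and it is \defn{idle} otherwise. A tiling is tame precisely when it has no wild site \cite{BR}. Following \cite{zab}, its \defn{wild density} is
$$\omega(\A):=\limsup_{n\to\infty}\frac{\#\{(i,j)\ \text{wild}\ |\ i^2+j^2\leq n^2\}}{\#\{(i,j)\ |\ i^2+j^2\leq n^2\}}.$$
Transposition and the half-turn $(a_{ij})\mapsto(a_{-i,-j})$ preserve $\SL{k}$-tilings. Up to translation, they act in the same way on the arrays $(d_{ij})$ and $(w_{ij})$. We use these symmetries freely.

Suppose that an array satisfies $M_{ij}^{(k)}=\lambda_i\mu_j$, with $\lambda_i,\mu_j\neq 0$. Choose scalars $r_i$ recursively so that $r_i\cdots r_{i+k-1}=\lambda_i^{-1}$, multiply row $i$ by $r_i$, and treat the columns likewise. This \defn{normalization} produces an $\SL{k}$-tiling with the same vanishing minors. If all $\lambda_i,\mu_j$ are $\pm1$, sign changes suffice.

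\subsection*{A family of examples}
Let $k\geq3$ and $m=k-1$. Define rational numbers $p_t$, $t\in\Z$, by $p_0=1$, $p_1=2$ and
\begin{equation}\label{rec}
p_{t-1}\,p_t^{\,m}\,(p_{t+1}-p_t)=p_t-p_{t-1}.
\end{equation}
Solving for $p_{t+1}$, or for $p_{t-1}=p_t/(1+p_t^m(p_{t+1}-p_t))$, shows inductively that this sequence is well defined, positive and strictly increasing. Now set
$$c_0=1,\qquad c_{n+1}=p_t\,c_n\quad\text{for } tm\leq n<(t+1)m,$$
and let $H_r(n):=\det(c_{n+a+b})_{0\leq a,b<r}$. The use of piecewise geometric sequences is suggested by the theory of number walls, where a square of vanishing Hankel determinants is framed by geometric sequences (see \cite{lunnon}).

\begin{proposition}\label{hankel}
For all $n$ we have $H_k(n+1)=(-1)^{m-1}H_k(n)\neq0$. Moreover, $H_{k+1}(n)\neq 0$ whenever $n\not\equiv-1\pmod m$.
\end{proposition}

The proof is given in Section~\ref{sec_proofs}. It follows that the array $(c_{i+j})$ can be normalized into an $\SL{k}$-tiling. For $k=3$, before normalization, it contains the block
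$$\begin{pmatrix}1&1&1&2\\ 1&1&2&4\\ 1&2&4&9\\ 2&4&9&81/4\end{pmatrix},$$
whose adjacent $3\times 3$ minors are $-1,1,1,-1$, and whose determinant is $-1/4$.

\section{Wild $\SL{k}$-tilings}\label{sec_wild}

Our main result, proved in Section~\ref{sec_proofs}, says that these examples are extremal for large $k$.

\begin{theorem}\label{main}
Let $\A$ be an $\SL{k}$-tiling over any field.
\begin{enumerate}
\item[(i)] For every $k\geq2$, we have $\omega(\A)\leq k(k-1)/(k^2+1)$.
\item[(ii)] For every $k\geq 33$, we have $\omega(\A)\leq (k-2)/(k-1)$.
\end{enumerate}
Moreover, for every $k\geq 3$ there is an $\SL{k}$-tiling over $\Q$ of wild density $(k-2)/(k-1)$.
\end{theorem}

The rows of a wild tiling need not satisfy linear recurrences, so we work with local relations. Write $C_j$ for the $j$-th column of $\A$. Let $V_{[a,b]}$ be the space of linear forms in the coordinates $X_a,\ldots,X_b$ of a column $X$, and define
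\begin{align*}
u_{ij}(X)&:=\det(C_{j+1},\ldots,C_{j+k-1},X), &&\text{taken on rows } i,\ldots,i+k-1,\\
v_{ij}(X)&:=\det(C_{j},\ldots,C_{j+k-1},X), &&\text{taken on rows } i,\ldots,i+k.
\end{align*}
The form $u_{ij}$ vanishes on $C_{j+1},\ldots,C_{j+k-1}$, the form $v_{ij}$ vanishes on $C_j,\ldots,C_{j+k-1}$, and
$$u_{ij}(C_j)=(-1)^{k-1},\qquad u_{ij}(C_{j+k})=1,\qquad v_{ij}(C_{j+k})=w_{ij}.$$
The coefficient of $X_{i+k}$ is $1$ in $v_{ij}$, and $d_{ij}$ in $u_{i+1,j}$. The relations below are an instance of the well-known linear problem for the Hirota equation (see \cite{KLWZ}).

\begin{lemma}\label{lax}
The forms $u_{ij},\ldots,u_{i,j+k-1}$ are a basis of $V_{[i,i+k-1]}$, and
\begin{equation}\label{laxeq}
u_{i+1,j}=u_{ij}+d_{ij}\,v_{i,j+1},\qquad v_{ij}=v_{i,j+1}+w_{ij}\,u_{ij}.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof.]
The matrix $(u_{i,j+b}(C_{j+k+c}))_{0\leq b,c<k}$ is unitriangular, which gives the first assertion. In each identity of (\ref{laxeq}), the difference of the two sides lies in $V_{[i,i+k-1]}$ and vanishes on $C_{j+1},\ldots,C_{j+k}$. It is therefore zero, since $M_{i,j+1}^{(k)}=1$.
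\end{proof}

\section{Dual tilings}\label{sec_dual}

The \defn{dual} of $\A$ is the array $\A^*=(M_{ij}^{(k-1)})$, a translate of $(d_{ij})$. For tame $\A$, the adjacent minors of order $r\leq k$ of $\A^*$ are those of order $k-r$ of $\A$, up to translation \cite[Proposition~6]{BR}. In general, the entries of $\A^*$ must first be corrected by sums over paths.

Consider lattice paths whose steps go up or to the right. The \defn{weight} of a path is a product over its turns: a turn at $(i,j)$ contributes $d_{ij}$ if the path arrives from below, and $w_{ij}$ if it arrives from the left. Fix the square of sites $(i+a,j+b)$, $0\leq a,b<r$. Among the paths that cross it, let
\begin{itemize}
\item $P_{ab}$ be the total weight of those entering at the bottom of column $j+b$ and leaving at the right end of row $i+a$;
\item $Q_{ab}$ be the total weight of those entering at the left end of row $i+a$ and leaving at the top of column $j+b$.
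\end{itemize}

\begin{proposition}\label{duality}
For every $\SL{k}$-tiling, all $i,j$, and all $r\geq1$, we have
$$\det P=M_{i+r,j+r}^{(k-r)}\qquad\text{and}\qquad\det Q=M_{ij}^{(k+r)}.$$
\end{proposition}

This too is proved in Section~\ref{sec_proofs}. When $\A$ is tame, $P_{ab}=d_{i+a,j+b}$, and we recover the duality of \cite{BR}. In particular, the cases $r=k$ and $r=k+1$ then say that $\A^*$ is a tame $\SL{k}$-tiling.

Proposition~\ref{duality} is a relative of the formula of Robbins and Rumsey \cite{RR}, and of the network solutions of $T$-systems of Di Francesco and Kedem \cite{DK}. Those express minors as Laurent polynomials in other minors. The present form has no denominators, which matters here because of (\ref{dw}).

\section{Strips and rungs}\label{sec_strips}

We now collect the constraints that Lemma~\ref{lax} imposes on the positions of nodes and wild sites. Each statement also holds with rows and columns exchanged.

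\begin{lemma}\label{hall}
A rectangle of sites with $n\leq k$ consecutive rows and $k$ consecutive columns has nodes in at least $n$ of its columns. In particular, any $k$ consecutive sites of a row include a node.
\end{lemma}

\begin{proof}[\bf Proof.]
Let the rows be $i,\ldots,i+n-1$. If column $j$ has no node in these rows, then $u_{ij}=u_{i+n,j}$ by (\ref{laxeq}). This form thus lies in $V_{[i+n,i+k-1]}$, which has dimension $k-n$. The forms $u_{ij}$ attached to our $k$ columns are independent, so at most $k-n$ columns are without a node.
\end{proof}

A \defn{gap} is a segment joining two consecutive nodes of a row or column. Its length is $k-\delta$, where $0\leq\delta\leq k-1$ is called its \defn{defect}.

A vertical \defn{strip} consists of $k+1$ consecutive columns of sites. The first and last are its \defn{borders}, and the others form its \defn{interior}. Its rows, of $k+1$ sites each, are its \defn{rungs}. Horizontal strips and their rungs are defined by transposition. A rung is said to be
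\begin{itemize}
\item \defn{light} if it has one interior node and no border node;
\item \defn{inner} if it has at least two interior nodes and no border node;
\item \defn{mixed} if it has both an interior node and a border node;
\item \defn{full} if it has no interior node.
\end{itemize}
By Lemma~\ref{hall}, both ends of a full rung are nodes, so full rungs are the same thing as gaps of defect $0$. A \defn{wild rung} is a full rung whose $k-1$ interior sites are all wild.

Rungs that are not light are \defn{heavy}. The two \defn{neighbours} of a heavy rung are the nearest heavy rungs on either side of it in its strip. They lie within distance $k$, by Lemma~\ref{hall} applied to a border. In the rest of this section, we take the strip to consist of the columns $0,\ldots,k$.

\begin{lemma}\label{apart}
Two full rungs of a strip are at distance at least $k$.
\end{lemma}

\begin{proof}[\bf Proof.]
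Suppose that rung $r$ is full. The $k-1$ independent forms $u_{rj}=u_{r+1,j}$, $0<j<k$, then span $V_{[r+1,r+k-1]}$. They all vanish on $C_k$, so $a_{ik}=0$ for $r<i<r+k$. A second full rung $r'$, with $r<r'<r+k$, would give $a_{r+k,k}=0$ as well. But a column of an $\SL{k}$-tiling cannot have $k$ consecutive zeros.
\end{proof}

By Lemma~\ref{lax}, for each $i$ there is a unique relation
$$\sum_{j=0}^k y_j(i)\,u_{ij}=0,\qquad y_0(i)=1.$$
The $y_j(i)$ are a local analogue of the linearization coefficients of \cite{BR}. They vary with $i$ as follows.

\begin{lemma}\label{coeff}
For all $i$, and $0\leq j\leq k$, we have
$$\sum_{l=0}^k d_{il}\,y_l(i+1)=0,\qquad
y_j(i)=y_j(i+1)+w_{ij}\sum_{l=0}^{j-1}d_{il}\,y_l(i+1).$$
\end{lemma}

\begin{proof}[\bf Proof.]
Write $y_j=y_j(i+1)$ and $z_j=\sum_{0\leq l<j}d_{il}y_l$. The coefficient of $X_{i+k}$ in $\sum_j y_ju_{i+1,j}=0$ gives $z_{k+1}=0$, which is the first identity. Since also $z_0=0$, summation by parts and (\ref{laxeq}) give
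\begin{align*}
0&=\sum_{j=0}^k y_ju_{ij}+\sum_{j=0}^k(z_{j+1}-z_j)\,v_{i,j+1}\\
&=\sum_{j=0}^k y_ju_{ij}+\sum_{j=0}^k z_j\,(v_{ij}-v_{i,j+1})
=\sum_{j=0}^k(y_j+w_{ij}z_j)\,u_{ij}.
\end{align*}
The second identity follows by uniqueness.
\end{proof}

For $k=2$, part (ii) of the next result is the observation of \cite{zab} that a wild zero has a nonzero diagonal neighbour.

\begin{proposition}\label{local}
Let $F$ be a wild rung, with neighbours at distance $\alpha$ above and $\beta$ below.
\begin{enumerate}
\item[(i)] We have $\alpha+\beta\leq k+1$.
\item[(ii)] If $\alpha\geq2$, one of the $k-1$ rungs just below $F$ is mixed. If $\beta\geq2$, one of the $k-1$ rungs just above $F$ is mixed.
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof.]
Place $F$ in row $0$.

(i) If rung $i$ is light, with its node in column $c$, Lemma~\ref{coeff} gives first $y_c(i+1)=0$, and then $y_j(i)=y_j(i+1)$ for all $j$. Hence $y_c(0)=0$ for each column $c$ containing a node of the light rungs $-\alpha+1,\ldots,-1$. These columns are interior, and there are $\alpha-1$ of them by Lemma~\ref{hall}. In the same way, $y_c(1)=0$ for $\beta-1$ interior columns $c$. Since $F$ is wild,
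$$y_c(0)-y_c(1)=w_{0c}\,d_{00}\neq0\qquad(0<c<k).$$
The two sets of columns are therefore disjoint, so $(\alpha-1)+(\beta-1)\leq k-1$.

(ii) By the half-turn symmetry, it suffices to prove the first statement. Rung $-1$ is light; let $c$ be the column of its node. Apply the transpose of Lemma~\ref{coeff} to the horizontal strip of rows $-1,\ldots,k-1$. It provides scalars $x_i(j)$, with $x_{-1}(j)=1$, such that
\begin{equation}\label{transposed}
\sum_{i=-1}^{k-1}d_{ij}\,x_i(j+1)=0,\qquad x_0(j)=x_0(j+1)+w_{0j}\,d_{-1,j}.
\end{equation}
Suppose that none of the rungs $1,\ldots,k-1$ is mixed. None is full, by Lemma~\ref{apart}. Thus, in rows $-1,\ldots,k-1$, the only nodes of columns $0$ and $k$ are those of row $0$. The first identity of (\ref{transposed}) gives $x_0(1)=x_0(k+1)=0$, whereas the second gives
$$x_0(1)-x_0(k+1)=\sum_{j=1}^k w_{0j}\,d_{-1,j}=w_{0c}\,d_{-1,c}\neq0.$$
This is a contradiction.
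\end{proof}

\section{Proofs}\label{sec_proofs}

We begin with the two determinant evaluations.

\begin{proof}[\bf Proof of Proposition~\ref{hankel}.]
We use only (\ref{rec}) and the conditions $0\neq p_t\neq p_{t+1}$, so we may shift $n$ by multiples of $m$.

Let $0\leq n\leq m$, and put $f_l=c_l-c_mp_1^{l-m}$. Then $f_l=0$ for $m\leq l\leq 2m$, while
$$f_{m-1}=c_m(p_0^{-1}-p_1^{-1}),\qquad f_{2m+1}=c_mp_1^m(p_2-p_1).$$
Row $m-n$ of the matrix $(c_{n+a+b})_{0\leq a,b\leq m}$ is geometric of ratio $p_1$. Subtracting multiples of it, we replace the entries of all other rows by $f_{n+a+b}$. Column $m-n$ now has a single nonzero entry, $c_{2m-n}$, on the diagonal. Deleting its row and column leaves a block diagonal matrix. The two blocks are antitriangular, of orders $m-n$ and $n$, so
$$H_k(n)=(-1)^{\binom{m-n}{2}+\binom n2}\,f_{m-1}^{\,m-n}\;c_{2m-n}\;f_{2m+1}^{\,n}\neq0.$$
For $0\leq n<m$, this formula and (\ref{rec}) give
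$$\frac{H_k(n+1)}{H_k(n)}=(-1)^{m-1}\,\frac{p_0\,p_1^m\,(p_2-p_1)}{p_1-p_0}=(-1)^{m-1}.$$

Now let $0\leq n\leq m-2$, and suppose that $\sum_{b=0}^{m+1}c_{n+a+b}\,z_b=0$ for $0\leq a\leq m+1$. Subtract $p_1$ times equation $a-1$ from equation $a$. The coefficient $c_l-p_1c_{l-1}$ equals $(p_0-p_1)c_{l-1}$ for $0<l\leq m$, vanishes for $m<l\leq 2m$, and equals $(p_2-p_1)c_{l-1}$ for $2m<l\leq3m$. The cases $1\leq a<m-n$ and $m-n<a\leq m+1$ thus yield
$$\sum_{b\leq s}p_0^b\,z_b=0\quad(1\leq s<m-n),\qquad
\sum_{b\geq s}p_2^b\,z_b=0\quad(m-n\leq s\leq m).$$
Hence $z_0=-p_0z_1$, $z_m=-p_2z_{m+1}$, and $z_b=0$ for $1<b<m$. The original equations $m-n-1$ and $m-n$ now read
$$c_{2m-1}(p_1-p_2)\,z_{m+1}=0,\qquad c_m(p_1-p_0)\,z_1=0.$$
So $z=0$, and $H_{k+1}(n)\neq0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{duality}.]
For each site $(i,j)$, label the lattice edge above it by $u_{ij}$, and the edge to its left by $v_{ij}$. Iterating (\ref{laxeq}) expresses the label of an edge entering a rectangle as a sum over paths from that edge. Each path contributes its weight times the label of the edge by which it leaves.

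In particular,
$$u_{i+r,j+b}\equiv\sum_{a}P_{ab}\,v_{i+a,j+r}\pmod{V_{[i,i+k-1]}}.$$
The coefficients of $X_{i+k},\ldots,X_{i+k+r-1}$ in the $r$ forms $v_{i+a,j+r}$ make up a unitriangular matrix. So $\det P$ is the determinant of the coefficients of these variables in the $r$ forms $u_{i+r,j+b}$. If $r>k$, these forms are dependent and $\det P=0$.

If $r\leq k$, put $B=\A_{i+r,j}^{(k)}$, and let $U$ be the $k\times k$ matrix whose rows list the coefficients of $u_{i+r,j},\ldots,u_{i+r,j+k-1}$. Then $UB$ is lower triangular, with diagonal entries $(-1)^{k-1}$. Thus $\det P$ is $(-1)^{r(k-1)}$ times the minor of $B^{-1}$ on its first $r$ rows and last $r$ columns. By Jacobi's formula for the minors of an inverse, this minor is $(-1)^{r(k-r)}M_{i+r,j+r}^{(k-r)}$. The two signs cancel.

For the second identity, replace the last $r$ rows of $\A_{ij}^{(k+r)}$ by the combinations of rows given by $v_{ij},\ldots,v_{i+r-1,j}$. This operation is unitriangular and produces zeros in the first $k$ columns, so
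$$M_{ij}^{(k+r)}=\det\big(v_{i+a,j}(C_{j+k+b})\big)_{0\leq a,b<r}.$$
Expand $v_{i+a,j}$ across the columns $j,\ldots,j+b$ of the square. The labels on the right side of this rectangle vanish on $C_{j+k+b}$, whence
$$v_{i+a,j}(C_{j+k+b})=Q_{ab}+\sum_{c<b}Q_{ac}\,u_{i,j+c}(C_{j+k+b}).$$
The matrix above is therefore $Q$ times a unitriangular matrix.
\end{proof}

We turn to the upper bounds. The idea for Theorem~\ref{main}(ii) is that nodes have density $1/(k-1)$ when the average defect is $1$. We must therefore compensate for gaps of defect $0$ using gaps of defect at least $2$. From now on we consider all strips, both vertical and horizontal.

A \defn{token} is a pair $(\gamma,\Sigma)$, where $\gamma$ is a gap lying in a rung of the strip $\Sigma$, with both ends in the interior. We say that this rung \defn{carries} the token. A gap of defect $\delta\geq1$ has exactly $\delta-1$ tokens, a gap of defect $0$ has none, and every inner rung carries at least one.

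We let each wild rung \defn{select} some of its neighbours. If it has a neighbour at distance $1$, it selects one such neighbour and nothing else. Otherwise it selects both. Whenever a wild rung $F$ selects a mixed rung at distance $h$, choose a border node of the latter. The rungs in between are light, so this node is joined to an end of $F$ by a gap of defect $k-h$. We say that $F$ \defn{leans} on this gap.

\begin{lemma}\label{select}
These choices have the following properties.
\begin{enumerate}
\item[(i)] Selected rungs are inner or mixed. For each wild rung, the distances $h$ to the rungs it selects satisfy $\sum(k-h)\geq k-1$.
\item[(ii)] An inner rung is selected by at most one wild rung.
\item[(iii)] At most two wild rungs lean on a given gap.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
(i) By Proposition~\ref{local}(i), there is either one distance, equal to $1$, or two distances, each at least $2$ and with sum at most $k+1$. This gives the inequality. It also shows that $h<k$, so a selected rung is not full, by Lemma~\ref{apart}.

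(ii) Suppose that an inner rung is selected by both its neighbours $F$ and $F'$. These are at distance at least $k$, with no mixed rung between them. By Proposition~\ref{local}(ii), each has a neighbour at distance $1$, and so selects only a rung at distance $1$. Thus $F$ and $F'$ are at distance $2$, which forces $k=2$. But there are no inner rungs when $k=2$.

(iii) A gap runs along a border of exactly two strips. In each of them at most one rung leans on it, since the rung at its other end must then be mixed.
\end{proof}

Call a wild rung \defn{paid} if it selects an inner rung, and \defn{unpaid} otherwise. Each paid rung \defn{spends} exactly one token, chosen among those carried by the inner rungs it selects. By Lemma~\ref{select}(ii), no token is spent twice. Tokens that are not spent are \defn{free}.

We want to show that there are at least as many free tokens as unpaid rungs. An unpaid rung leans on a gap of large defect, but the tokens of that gap may all be spent. To find free tokens nearby, we define a partial map $\varphi$ from tokens to tokens.

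Let $\tau=(\gamma,\Sigma)$, with $\gamma$ in row $p$; vertical gaps are treated by transposition.
\begin{enumerate}
\item[(a)] If $\tau$ is free, put $\varphi(\tau)=\tau$.
\end{enumerate}
Otherwise, $\tau$ is spent by a wild rung $F$ of $\Sigma$, lying in some row $p+h$. If $|h|\leq2$, we leave $\varphi(\tau)$ undefined. If $|h|\geq3$, then $F$ also selects its other neighbour $G$, and there are two cases.
\begin{enumerate}
\item[(b)] If $G$ is inner, let $\varphi(\tau)$ be a token carried by $G$. It is free, because only $F$ selects $G$, and $F$ spends only $\tau$.
\item[(c)] If $G$ is mixed, then $F$ leans on a gap $\gamma'$ joining $F$ to $G$. When $h\geq3$, Proposition~\ref{local}(i) shows that $\gamma'$ lies within rows $p+3,\ldots,p+k+1$. We put $\varphi(\tau)=(\gamma',\Sigma^+)$, where $\Sigma^+$ is the horizontal strip of rows $p+2,\ldots,p+k+2$. When $h\leq-3$, we use instead the strip $\Sigma^-$ of rows $p-k-2,\ldots,p-2$.
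\end{enumerate}
Note that $\Sigma^+$ and $\Sigma^-$ depend only on $\gamma$. Call $\tau$ \defn{good} if $\varphi(\tau)$ is defined and free.

\begin{lemma}\label{good}
A gap of defect $\delta$ has at least $\delta-13$ good tokens.
\end{lemma}

\begin{proof}[\bf Proof.]
We may assume that $\delta\geq2$, and that the gap lies in row $p$, with left end in column $x$. Its $\delta-1$ tokens correspond to the strips of columns $j,\ldots,j+k$, for $x-\delta<j<x$. These values of $j$ differ by less than $k$. Distinct full rungs in one row have left ends at least $k$ apart, so each of the four rows $p\pm1$, $p\pm2$ is full in at most one of these strips. Thus $\varphi$ is undefined on at most four of our tokens.

Consider the tokens $\varphi(\tau)$ that case (c) produces in $\Sigma^+$. Each lies in column $j$ or $j+k$, so they are pairwise distinct, and they all lie in an interval $J$ of fewer than $2k$ columns. A wild rung of $\Sigma^+$ that spends one of them is a neighbour of a rung in $J$. It either lies in $J$, which allows at most two possibilities by Lemma~\ref{apart}, or is the nearest heavy rung to the left or to the right of $J$. Hence at most four of these tokens are spent. The same holds for $\Sigma^-$. This leaves at least $(\delta-1)-4-4-4$ good tokens.
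\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}.]
We count inside the disc of radius $n$, locating each gap, rung or token at its upper or left end. There are boundedly many such objects per site, and all the relations defined above connect objects at bounded distance. The identities and inequalities below therefore hold up to errors $O(n)$, with constants depending only on $k$. We omit these errors.

Let $S$, $N$ and $I$ be the numbers of sites, nodes and idle sites, so that there are $S-N-I$ wild sites. Let $R$ be the number of wild rungs and $T$ the number of tokens. There are $2N$ gaps, of total length $2S$. Their total defect is thus
$$\Delta=2kN-2S.$$
The number $T$ is $\Delta-2N$ plus the number of full rungs. A full rung that is not wild contains an idle site, and each idle site lies in two gaps. So there are at most $R+2I$ full rungs, and
\begin{equation}\label{balance}
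T-R\leq 2(k-1)N+2I-2S.
\end{equation}

(i) Sum the inequality of Lemma~\ref{select}(i) over all wild rungs. The selected inner rungs contribute at most $(k-1)T$, by Lemma~\ref{select}(ii). The selected mixed rungs contribute at most $2\Delta$, by Lemma~\ref{select}(iii). Hence $(k-1)R\leq(k-1)T+2\Delta$. With (\ref{balance}), this gives
$$(k+1)S\leq(k^2+1)N+(k-1)I\leq(k^2+1)(N+I).$$
Dividing by $S$ and letting $n\to\infty$, we obtain $\omega(\A)\leq1-(k+1)/(k^2+1)$, which is (i).

(ii) Let $R_0$ be the number of unpaid rungs and $T_0$ the number of free tokens, so that $T-R=T_0-R_0$. We count the pairs $(F,\tau)$, where $F$ is unpaid and $\tau$ is a good token of a gap on which $F$ leans. By Lemma~\ref{select}(i), such an $F$ leans on one or two gaps, of total defect at least $k-1$. By Lemma~\ref{good}, there are at least $(k-27)R_0$ pairs.

Now fix a free token $\sigma=(\gamma',\Sigma')$, and let $\ell$ be the number of unpaid rungs leaning on $\gamma'$. We bound the number of pairs with $\varphi(\tau)=\sigma$, noting that any $\tau$ occurs in at most two pairs, by Lemma~\ref{select}(iii).
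\begin{itemize}
\item In case (a) we have $\tau=\sigma$, which gives $\ell$ pairs.
\item In case (b), $\tau$ is spent by the unique wild rung selecting the inner rung that carries $\sigma$. This gives at most two pairs.
\item In case (c), $\tau$ is spent by one of the at most $2-\ell$ paid rungs leaning on $\gamma'$. This gives at most $2(2-\ell)$ pairs.
\end{itemize}
There are at most six pairs in all, so
$$(k-27)\,R_0\leq6\,T_0.$$
For $k\geq33$ we get $R_0\leq T_0$, that is, $R\leq T$. Then (\ref{balance}) gives $S\leq(k-1)N+I\leq(k-1)(N+I)$, and (ii) follows.

Finally, let $k\geq3$, and normalize the array $(c_{i+j})$ of Proposition~\ref{hankel}. In the resulting $\SL{k}$-tiling, every site with $i+j\not\equiv-1\pmod{k-1}$ is wild. The other sites are then nodes, by Lemma~\ref{hall}. The wild density is therefore $(k-2)/(k-1)$.
\end{proof}

\section{Applications}\label{sec_applications}

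\subsection*{Integer tilings from frieze patterns}
The upper bounds of Theorem~\ref{main} apply over any integral domain, but our extremal examples have denominators. Proposition~\ref{duality} lets us come within $O(k^{-2})$ of these bounds over $\Z$, for infinitely many $k$.

The \defn{quiddity} of a triangulated convex $m$-gon is the $m$-periodic sequence $(q_i)$ counting the triangles at each vertex. Choose vectors $e_i\in\Z^2$ with $e_{i-1}+e_{i+1}=q_ie_i$ and $\det(e_i,e_{i+1})=1$. By the theorem of Conway and Coxeter \cite{CC}, we have $e_{i+m}=-e_i$, and $\det(e_i,e_j)>0$ for $0<j-i<m$. The array $b_{ij}=\det(e_i,e_j)$ is a tame $\SL{2}$-tiling, with $b_{i-1,i+1}=q_i$.

\begin{proposition}\label{integer}
If $k\geq6$ and $k\equiv2\pmod4$, there is an $\SL{k}$-tiling over $\Z$ of wild density at least $(k-3)/(k-2)$.
\end{proposition}

\begin{proof}[\bf Proof.]
Write $m=k-2=4t+4$. With exponents denoting repetition, consider the cyclic words
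$$q=\big(1,2,(3)^{2t}\big)^2,\qquad q'=\big(2,1,(4,2)^t\big)^2.$$
Both are quiddities. Indeed, removing an ear of a triangulation deletes a $1$ and lowers its two neighbours by one, and this step can be reversed. Two such steps turn $(1,2,(3)^s)^2$ into the mirror image of $(1,2,(3)^{s-1})^2$. Four turn $q'$ into the mirror image of the word for $t-1$. Both families end at the quiddity $(1,2,1,2)$ of the square. Observe that $q_i-q_i'=\pm1$ for all $i$.

Let $\B$ and $\B'$ be the associated tilings. They agree on the diagonals $j-i\equiv0,\pm1\pmod m$. Define $\A$ to equal $\B$ where $\lfloor(j-i)/m\rfloor$ is even, and $\B'$ elsewhere. Each adjacent $2\times2$ block of $\A$ belongs to $\B$ or $\B'$, so $\A$ is an $\SL{2}$-tiling. The $3\times3$ block centred at $(i,i+sm)$ differs from a block of $\B$ or $\B'$ only in its upper right entry, by $q_i-q'_i$. Its determinant is thus $q_i-q'_i$. So, as an $\SL{2}$-tiling, $\A$ has $w_{ij}=q_{i+1}-q'_{i+1}$ when $j\equiv i\pmod m$, and all its other sites are nodes.

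We apply Proposition~\ref{duality} to this $\SL2$-tiling. Number the rows and columns of the square from $0$, and write ${\bf 1}_b$ for the unit row vectors. For $r=m$, row $a$ has a single wild site, in column $c(a)\equiv a+i-j\pmod m$. A path contributing to row $a$ of $Q$ first turns at this site. It then either leaves at the top, or goes on to turn at the wild site of a higher row. Thus row $a$ of $Q$ is $w_{i+a,j+c(a)}{\bf 1}_{c(a)}$ plus a combination of earlier rows. Since $c$ is a cyclic shift and $m$ is even,
$$M_{ij}^{(k)}=\det Q=(-1)^{i+j}\prod_{l=1}^m(q_l-q_l').$$

Now take $r=m+1$ and $j\not\equiv i\pmod m$. One row $a_0$, with $0<a_0<m$, has two wild sites, in columns $0$ and $m$. Every other row has one, and $c(0)=c(m)$. By the same argument, modulo earlier rows, row $a$ of $Q$ is up to sign
$${\bf 1}_{c(a)}\ \ (a<a_0),\qquad {\bf 1}_0+{\bf 1}_m\ \ (a=a_0),\qquad
{\bf 1}_{c(a)}\pm d_{i+a_0,j+c(a)}{\bf 1}_m\ \ (a>a_0).$$
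Hence $M_{ij}^{(k+1)}=\pm d_{i+a_0,j+c(0)}\neq0$. Normalizing $\A$ by sign changes gives the required $\SL{k}$-tiling.
\end{proof}

\section{Closing remarks}\label{sec_closing}

\subsection*{Small values of $k$}
For $3\leq k\leq32$, Theorem~\ref{main} places the supremum of the wild densities, in characteristic zero, between $(k-2)/(k-1)$ and $k(k-1)/(k^2+1)$. We have not determined it. The constants in Lemma~\ref{good} are probably not optimal. Some restriction on $k$ is necessary in Theorem~\ref{main}(ii), since for $k=2$ the larger value is attained \cite{zab}.

\subsection*{Other rings}
For even $k\geq 4$, the sequence $p_t=(-1)^t$ also satisfies (\ref{rec}). The density $(k-2)/(k-1)$ is then attained over every field of characteristic other than $2$. We do not know whether it is attained over $\Z$ for large $k$. Over rings with zero divisors our bounds can fail: there are $\SL{2}$-tilings over $\Z/36\Z$ of wild density $1$ \cite{zab}.

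\end{document}
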